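# The diameter of the Hurwitz graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Hurwitz graph has as vertices the maximal chains of the noncrossing partition lattice $NC(n)$, or equivalently the minimal factorizations of an $n$-cycle into transpositions. Adin and Roichman determined its diameter up to a factor $3/2$ and conjectured that it is $\binom{n-1}{2}+O(n)$. We prove that it is $\binom{n-1}{2}+\Theta(n^{3/2})$. Thus their leading term is correct, but the conjecture is false. The same asymptotics hold in types $B$ and $D$. We also prove their conjecture that the radius in type $B_n$ is $\binom n2+1$.

## 1. Introduction

Let $W$ be a finite Coxeter group of rank $m$ with a Coxeter element $c$. The vertices of the *Hurwitz graph* $H(W)$ are the words $(t_1,\dots,t_m)$ of reflections with product $c$. Its edges are the *Hurwitz moves*, which replace two consecutive letters $(s,t)$ by $(sts,s)$ or by $(t,tst)$.

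Write $G_n=H(A_{n-1})$. Its vertices are also the maximal chains of $NC(n)$, two chains being adjacent when they differ in exactly one element.

### Previous results

Adin and Roichman [AR, §10] proved that $G_n$ has radius $\binom{n-1}2$ and that
$$\binom{n-1}2\le \operatorname{diam}G_n\le \frac32\binom{n-1}2 .$$
They posed three problems.

- **Conjecture 11.1.** $\operatorname{diam}G_n=\binom{n-1}2+O(n)$. Their computations for $n<8$ suggested the exact value $\lfloor (n-1)^2/2\rfloor-1$.
- **Question 11.3.** Find the radius and diameter of $H(W)$.
- **Conjecture 11.4.** The radius of $H(B_n)$ is $\binom n2+1$.

Khachatryan-Raziel [K] found central vertices of $G_n$. Heller and Schwer [HS] used an embedding into a spherical building to prove the lower bound $\binom m2$ on the radius in every type. I know of no earlier improvement of the factor $3/2$, and of no earlier superlinear lower bound on $\operatorname{diam}G_n-\binom{n-1}2$.

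### New results

**Theorem 1.** *There is a constant $\gamma>0$ such that, for all sufficiently large $n$,*
$$\binom{n-1}2+\gamma n^{3/2}\ \le\ \operatorname{diam}G_n\ \le\ \binom{n-1}2+32\,n^{3/2}.$$
*The upper bound holds for every $n$.*

**Theorem 2.** *For $W$ of type $A_m$, $B_m$ or $D_m$,*
$$\operatorname{diam}H(W)=\binom m2+\Theta(m^{3/2}).$$

**Theorem 3.** *For $n\ge2$, the radius of $H(B_n)$ is $\binom n2+1$.*

Heller and Schwer work with the graph in which any two maximal chains differing in one element are adjacent. As they note, this is not the definition in [AR], and in type $B$ it gives more edges. Their counterexample to the radius formula in type $B_3$ concerns that larger graph. Our proofs show that Theorem 2 holds for it too, and that its radius in type $B_n$ is exactly $\binom n2$.

### Method

The exponent $3/2$ comes from planar isoperimetry. Two factorizations together form a planar graph. A separator ordering of this graph gives two sorting procedures whose average cost is $\binom{n-1}2+O(n^{3/2})$ (§3).

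For the lower bound we view chains as flags of subspaces, following [BM, HKS, HS]. The graph of all flags has diameter only $\binom{n-1}2$, so we must show that noncrossing paths are forced to make a detour. Section 4 bounds from below the cost of passing through a given subspace. Sections 5 and 6 construct two chains between which every path meets a costly subspace. The constant $\gamma$ is very small, and we make no attempt to optimize it.

## 2. Preliminaries

Permutations are composed from right to left. For a vertex $v=(t_1,\dots,t_{n-1})$ of $G_n$, the transpositions form a noncrossing spanning tree on $n$ points of a circle [GY]. The member $v_i$ of the corresponding chain is the partition into components of the forest $t_1,\dots,t_i$. We write $d$ for distance in $G_n$.

Let $V\subset\mathbb R^n$ be the space of vectors with coordinate sum zero. We identify a partition, crossing or not, with the span of the vectors $e_x-e_y$ for $x,y$ in a common block. Rank becomes dimension, and the join in the lattice of *all* partitions becomes the sum of subspaces. Maximal chains become complete flags.

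Two complete flags of an $m$-dimensional space are adjacent if they differ in exactly one member. Let $\delta$ be the resulting distance, so that $d\ge\delta$. Flags $v,w$ are *opposite* if $v_i\cap w_{m-i}=0$ for all $i$. We use two standard facts about the building of type $A$ [AB].

- **(F1)** Any two flags are obtained from two orderings of a single basis. Their distance is the number of pairs of basis vectors that are ordered differently.
- **(F2)** Opposite flags have distance $N=\binom m2$. If a path of length $N$ between them successively changes the members of dimensions $i_1,\dots,i_N$, then the product of the transpositions $(i_j,i_j+1)$ is the permutation $p\mapsto m+1-p$.

**Lemma 2.1.** *Let $P\le P'$ in $NC(n)$, and let $F$ be any complete flag of $P'/P$. Some saturated chain from $P$ to $P'$ in $NC(n)$ induces a flag opposite to $F$.*

*Proof.* Take a word whose chain contains $P$ and $P'$. Every subset of its letters generates a noncrossing partition. The letters between $P$ and $P'$ give a basis of $P'/P$, say of size $s$. Order it as $z_1,\dots,z_s$, choosing $z_{i+1}$ outside the hyperplane $\langle z_1,\dots,z_i\rangle\oplus F_{s-i-1}$. Adding the letters in this order gives the chain. ∎

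**Lemma 2.2.** *The quantity $\operatorname{diam}G_n-\binom{n-1}2$ is nondecreasing in $n$.*

*Proof.* For a maximal chain $u$ of $NC(n+1)$, let $p(u)$ be the first rank at which $n+1$ is not a singleton. Restricting to $[n]$ and deleting the one repetition gives a maximal chain $u'$ of $NC(n)$.

A move that changes $u_i$ changes at most one member of $u'$. It can change $p(u)$ only between $i$ and $i+1$. In that case $u'$ is unchanged, since both before and after the move $u_i$ has the same restriction as one of its neighbours. Hence
$$d(u,\tilde u)\ge d(u',\tilde u')+|p(u)-p(\tilde u)|.$$
Every maximal chain of $NC(n)$ has a lift with $p=1$ (first join $n+1$ to $n$) and a lift with $p=n$. So $\operatorname{diam}G_{n+1}\ge\operatorname{diam}G_n+n-1$. ∎

## 3. The upper bound

We use the elimination step of [AR, §10]. To *eliminate a point $x$ to the right*, take the leftmost letter containing $x$ and carry it to the right end of the word, using the moves
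$$((x,a),\,t)\to(t,\,(x,t(a)))\quad\text{if }t(x)=x,\qquad ((x,a),(x,b))\to((a,b),(x,a)).$$
Afterwards only the last letter contains $x$, so that letter is $(x,c^{-1}(x))$. Freeze it. The other letters remain *active*, and they factor the cycle obtained from $c$ by deleting $x$. Elimination to the left is symmetric and freezes the first letter $(x,c(x))$.

Fix an ordering $x_1,\dots,x_n$ of the points, and put $\Sigma_k=\{x_1,\dots,x_k\}$. Eliminating $x_n,x_{n-1},\dots,x_2$ to the right takes any word $v$ to a word $e^R$ that depends only on the ordering. Let $R(v)\le\binom{n-1}2$ be the number of moves used. Define $e^L$ and $L(v)$ in the same way using elimination to the left.

**Lemma 3.1.** *Let $\kappa_k(v)$ be the number of components of the forest that the tree of $v$ induces on $\Sigma_k$. Then*
$$R(v)+L(v)\le\binom{n-1}2+2\sum_{k=1}^n(\kappa_k(v)-1).$$

*Proof.* Label the letters of $v$ by $1,\dots,n-1$, and let each move exchange the two labels involved. Between eliminations, the active labels are in increasing order.

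Put $\pi(i)=k$ if label $i$ is frozen when $x_k$ is eliminated to the right. Define $\pi'$ likewise for the left. Then
$$R(v)=\#\{i<j:\pi(i)>\pi(j)\},\qquad L(v)=\#\{i<j:\pi'(i)<\pi'(j)\}.$$
So $R(v)+L(v)-\binom{n-1}2$ is at most the number of pairs ordered differently by $\pi$ and $\pi'$. By the Diaconis–Graham inequality [DG], this number is at most
$$\sum_i|\pi(i)-\pi'(i)|=\sum_k|F_k\,\triangle\, F'_k|,$$
where $F_k=\{i:\pi(i)\le k\}$ and $F_k'=\{i:\pi'(i)\le k\}$.

Both $F_k$ and $F'_k$ have $k-1$ elements. A letter with both points in $\Sigma_k$ is neither altered nor frozen while $x_n,\dots,x_{k+1}$ are eliminated. There are $k-\kappa_k(v)$ such letters, and their labels lie in $F_k\cap F_k'$. Thus $|F_k\triangle F'_k|\le2(\kappa_k(v)-1)$. ∎

*Proof of the upper bound in Theorem 1.* Given $v$ and $w$, draw the tree of $v$ inside the circle and the tree of $w$ outside it. Their union is planar.

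By the Lipton–Tarjan theorem [LT], the vertices of an $n$-vertex planar graph split into sets $C,A,B$ with $|C|\le2\sqrt{2n}$, with $|A|,|B|\le2n/3$, and with no edge between $A$ and $B$. List $C$ first, then $A$, then $B$, ordering $A$ and $B$ recursively. For every $k$, the number of points of $\Sigma_k$ with a neighbour outside $\Sigma_k$ is then at most
$$2\sqrt{2n}\sum_{i\ge0}(2/3)^{i/2}<16\sqrt n .$$
For $k<n$, every component of either induced forest contains such a point. So $\kappa_k(v),\kappa_k(w)\le16\sqrt n$, and Lemma 3.1 gives
$$d(v,w)\le\min\{R(v)+R(w),\ L(v)+L(w)\}\le\binom{n-1}2+32n^{3/2}.\qquad∎$$

## 4. A detour inequality for flags

Let $v,w$ be opposite flags of an $m$-dimensional space $V$. Choose a basis $\ell_1,\dots,\ell_m$ with
$$v_i=\langle\ell_1,\dots,\ell_i\rangle,\qquad w_{m-i}=\langle\ell_{i+1},\dots,\ell_m\rangle .$$
For $J\subseteq[m]$, let $\operatorname{pr}_J$ be the projection onto the coordinates in $J$. For a subspace $U$, put $\rho_U(J)=\dim\operatorname{pr}_JU$. Write $x_+=\max(x,0)$.

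**Proposition 4.1.** *Let $u$ be a complete flag containing $U$. Let $J_1,\dots,J_h$ be disjoint intervals contained in a set $\Omega\subseteq[m]$. Then*
$$\delta(v,u)+\delta(u,w)\ \ge\ \binom m2+\frac1{2h}\Big(\sum_{i=1}^h\rho_U(J_i)-2\rho_U(\Omega)-h\Big)_+^2 .$$

Steps 1 and 2 of the proof are modelled on Postnikov's dimension formula for positroid cells [P, Prop. 17.10] and on Corteel's relation between alignments and crossings [C]. We do not need those results.

*Proof.* Let $k=\dim U$. By (F1), $U$ has a basis adapted to both flags that $v$ and $w$ induce on it. To each basis vector attach the smallest interval of $[m]$ containing its support. This gives a family $\mathcal I$ of $k$ intervals. Their left endpoints are distinct and form a set $\mathsf L$. Their right endpoints are distinct and form a set $\mathsf R$.

Do the same for the annihilator $U^\perp$, using the dual basis, to get a family $\mathcal I'$ of $m-k$ intervals. A left endpoint in one family cannot be a right endpoint in the other, since the two vectors would then pair nontrivially. So the left endpoints of $\mathcal I'$ form $[m]\setminus\mathsf R$, and its right endpoints form $[m]\setminus\mathsf L$.

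Let $\operatorname{ne}(\cdot)$ count the nested pairs in a family. Let $\operatorname{cr}(\cdot)$ count the *crossing* pairs $[a,b],[a',b']$, meaning that $a<a'<b<b'$. Let $\operatorname{ov}$ be the number of intersecting pairs $(I,I')\in\mathcal I\times\mathcal I'$.

**Step 1.** We show that
$$\delta(v,u)+\delta(u,w)\ge\binom m2+\operatorname{ov}-\operatorname{ne}(\mathcal I)-\operatorname{ne}(\mathcal I').\tag{1}$$
Compute each of the two distances by (F1). Sort the pairs of basis vectors according to whether one, both or neither of them lies in $U$.

The pairs of the first kind contribute $\#\{(I,I'):\min I'<\max I\}$ to $\delta(v,u)$. They contribute $\#\{(I,I'):\max I'>\min I\}$ to $\delta(u,w)$. These two numbers add up to $k(m-k)+\operatorname{ov}$.

By the triangle inequality, the pairs of the second kind contribute in total at least the distance between the flags induced on $U$ by $v$ and $w$. These flags order $\mathcal I$ by increasing right endpoint and by decreasing left endpoint. Their distance is therefore $\binom k2-\operatorname{ne}(\mathcal I)$.

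Dually, the pairs of the third kind contribute at least $\binom{m-k}2-\operatorname{ne}(\mathcal I')$. Adding the three contributions proves (1).

**Step 2.** We show that the right side of (1) is at least $\binom m2+\operatorname{cr}(\mathcal I')$.

In each of the two families, the number of intervals containing both $s-1$ and $s$ is
$$\lambda(s)=|\mathsf L\cap[s-1]|-|\mathsf R\cap[s-1]|.$$
Let $p(s)$ and $p'(s)$ count the intervals of $\mathcal I$ and of $\mathcal I'$ that have $s$ strictly between their endpoints. Both numbers are at most $\lambda(s)$. Moreover $p'(s)=\lambda(s)$ for $s\in\mathsf L$, and $p(s)=\lambda(s)$ for $s\notin\mathsf R$. Counting pairs by the later left endpoint gives
$$\operatorname{ov}\ \ge\sum_{s\in\mathsf L}p'(s)+\sum_{s\notin\mathsf R}p(s)\ \ge\sum_{s\in\mathsf L}p(s)+\sum_{s\notin\mathsf R}p'(s)\ \ge\ \operatorname{ne}(\mathcal I)+\operatorname{ne}(\mathcal I')+\operatorname{cr}(\mathcal I').$$

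**Step 3.** We bound $\operatorname{cr}(\mathcal I')$ from below. Fix an interval $J$, and put $a_J=|\mathsf R\cap J|$ and $b_J=|\mathsf L\cap J|$.

Because endpoints are distinct, the vectors of $U^\perp$ supported in $J$ are spanned by the basis vectors supported in $J$. Hence exactly $|J|-\rho_U(J)$ intervals of $\mathcal I'$ lie inside $J$. Since $|J|-b_J$ intervals of $\mathcal I'$ end in $J$, exactly $\rho_U(J)-b_J$ start before $J$ and end in $J$.

Order these by right endpoint, and suppose that the $i$-th ends at $s$. Within $J\cap[s-1]$, the number of left endpoints of $\mathcal I'$ is at least the number of right endpoints minus $a_J$. Of those right endpoints, $i-1$ belong to intervals starting before $J$. So at least $i-1-a_J$ intervals start in $J\cap[s-1]$ and end after $s$. Each of them crosses the $i$-th interval.

Summing over $i$, there are at least $\frac12(\rho_U(J)-a_J-b_J-1)_+^2$ crossing pairs whose earlier right endpoint lies in $J$.

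Finally, basis vectors of $U$ with right endpoint in $\Omega$ have independent projections to $\Omega$, and the same holds for left endpoints. Thus $\sum_i(a_{J_i}+b_{J_i})\le2\rho_U(\Omega)$. Summing over $J_1,\dots,J_h$ and applying Cauchy–Schwarz completes the proof. ∎

## 5. Two distant chains

### 5.1 Parameters

Let $r$ be a large prime with $r\equiv-3\pmod{101}$. Let $q$ be the largest integer at most $r/10$ with $q\equiv7\pmod{10}$. Put
$$n=qr,\qquad T=\frac{q+1}2,\qquad g=\frac{34r+1}{101},\qquad\alpha=1+qg .$$
Then, as $r\to\infty$,
$$101g\equiv1\pmod r,\qquad T\equiv4\pmod5,\qquad T\sim\sqrt{n/40},\qquad \frac\alpha n=\frac{34}{101}+O(1/r).$$

Label the points of the circle by $\mathbb Z_n$. The *residue* of a point $x$ is its class modulo $q$. Its *level* is the integer $t\in[0,T-1]$ with $x\equiv\pm t\pmod q$. For $0\le t\le T-1$, *layer $t$* is the set of points with residue $t$ or $-1-t$. The layers partition $\mathbb Z_n$.

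Let $Y$ be the partition with blocks $\{x,-x\}$. Let $X$ be the partition with blocks $X(x)=\{-x,x+\alpha\}$. Each consists of $(n-1)/2$ parallel chords and one singleton, and they have no chord in common. They are exchanged by the reflection $\iota(x)=\beta-x$, where $2\beta=\alpha$ in $\mathbb Z_n$.

We have $X(x)=X(-x-\alpha)$, and the points $x$ and $-x-\alpha$ lie in the same layer. We call $X(x)$ a *chord of that layer*, unless it is the singleton. Layer $t<T-1$ has $r$ chords, each joining level $t$ to level $t+1$. Layer $T-1$ has $(r-1)/2$ chords, all within level $T-1$.

### 5.2 Complementary partitions

For a set $S$ of layers, define two partitions:

- $P(S)$ is generated by the chords of the layers in $S$.
- $Q(S)$ is generated by $Y$ and the pairs $\{x,x+1\}$ with $x$ in a layer outside $S$.

Both are noncrossing: $P(S)$ refines $X$, and the blocks of $Q(S)$ are unions of consecutive blocks of $Y$. Also define
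$$f_S(x)=\begin{cases}x+\alpha&\text{if $x$ lies in a layer of $S$},\\ x+1&\text{otherwise.}\end{cases}$$
This map increases the residue by one and commutes with translation by $q$. It satisfies $f_S(-f_S(x))=-x$, because $x$ and $-f_S(x)$ lie in the same layer.

**Lemma 5.1.** *The map $f_S$ is an $n$-cycle, and $P(S)\oplus Q(S)=V$.*

*Proof.* Suppose that the layers of $S$ comprise $\sigma$ residues, where $0\le\sigma\le q$. Then $f_S^q(x)=x+q(1+\sigma g)$. Since $101(1+\sigma g)\equiv101+\sigma\not\equiv0\pmod r$, the map $f_S$ is an $n$-cycle. The join of $P(S)$ and $Q(S)$ relates each $x$ to $f_S(x)$, so $P(S)+Q(S)=V$.

The pairs $\{x,x+1\}$ connect the blocks of $Y$ in a path. Each layer supplies exactly as many edges of this path as it has chords. Hence $\dim P(S)+\dim Q(S)=n-1$. ∎

We will also use the following observation.

> $(\ast)$ Let $S\subseteq S'$ and $0\le s<q$. If $f_S^s(x)=f_{S'}^s(x)$, then none of $x,x+1,\dots,x+s-1$ lies in a layer of $S'\setminus S$.

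Indeed, if $N$ of them do, the two sides differ by $Nqg$. This is nonzero in $\mathbb Z_n$ for $0<N<r$.

### 5.3 The chains

List $0,\dots,74$ as $c_0,\dots,c_{74}$ so that the fifteen multiples of $5$ are $c_0,\dots,c_7$ and $c_{68},\dots,c_{74}$. Put $M=10^{17}$.

- *Phase $j$* consists of the layers $t=c_j+75i$.
- For $0\le\nu<M$, *group $(j,\nu)$* consists of the layers of phase $j$ with $i\equiv\nu\pmod M$.

Order the layers lexicographically by $(j,\nu)$, and arbitrarily within each group. Let $S_i$ be the set of the first $i$ layers. For $0\le i\le T$, put
$$P_i=P(S_i),\qquad Q_i=Q(S_i),\qquad P_{2T-i}=\iota Q_i,\qquad Q_{2T-i}=\iota P_i .$$
This is consistent at $i=T$, where $P_T=X$ and $Q_T=Y$. The $P_i$ increase from $0$ to $V$, the $Q_i$ decrease from $V$ to $0$, and $P_i\oplus Q_i=V$ throughout.

With $E_i=P_i\cap Q_{i-1}$, we have $P_i=P_{i-1}\oplus E_i$ and $Q_{i-1}=Q_i\oplus E_i$. Refine the chain $(Q_i)$ to a maximal chain $w$ of $NC(n)$. By Lemma 2.1, refine $(P_i)$ to a maximal chain $v$ so that $v$ and $w$ induce opposite flags in every $E_i$.

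Then $v$ and $w$ are opposite, and the basis $(\ell_i)$ of §4 runs through $E_1,\dots,E_{2T}$ in order. We will show that $v$ and $w$ are far apart in $G_n$.

### 5.4 Windows

A *window* is a set $J$ of layers that is consecutive in our order. Single layers, groups and phases are windows. The $i$-th layer corresponds to $E_i$, so a window determines an interval of coordinates, which we also call $J$.

If $S$ is the set of layers preceding $J$, then the kernel of $\operatorname{pr}_J$ is the partition
$$K_J=P(S)+Q(S\cup J).$$
So for a partition $U$, the number $\rho_U(J)$ is the rank of the graph that $U$ induces on the blocks of $K_J$. Here rank means the number of vertices minus the number of components.

The partition $K_J$ is generated by $x\sim-x$ and by $x\sim f_S(x)$ for $x$ outside the layers of $J$. Cut the cycle $f_S$ into *segments* by deleting the arrows that start in layers of $J$. Negation permutes the segments, so **the blocks of $K_J$ are the sets $\Lambda\cup-\Lambda$, where $\Lambda$ is a segment.**

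If $J$ is a single layer $t_0$, each segment runs through the residues $-t_0,\dots,t_0$ or through the residues $t_0+1,\dots,q-1-t_0$.

Since $\iota E_i=E_{2T+1-i}$, each window has a mirror interval $J^*=\{n-i:i\in J\}$, and
$$\rho_U(J^*)=\rho_{\iota U}(J).\tag{2}$$

**Lemma 5.2.** *Let $J,J'$ be single layers in phases $j,j'$ with $j'\ge j+2$. A block of $K_J$ and a block of $K_{J'}$ share at most $600$ points of nonzero level.*

*Proof.* Let $S\subset S'$ be the sets of layers preceding $J$ and $J'$. Blocks are symmetric under negation, so it suffices to bound by $300$ the number of common points with residue in $[1,T-1]$.

In a block of $K_J$, the points with such residues form at most two runs $x,f_S(x),f_S^2(x),\dots$. The same holds for $K_{J'}$ and $f_{S'}$. Now $S'\setminus S$ contains phase $j+1$, which meets every $75$ numerically consecutive layers. By $(\ast)$, the residues of two common points of two runs differ by less than $75$. So there are at most $4\cdot75$ common points. ∎

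### 5.5 Exceptional chords

Call the chords of the layers in phases $0,\dots,7$, together with their images under $\iota$, *exceptional*. Call a point *marked* if its level is $0$ or $1$ modulo $5$.

Since $\beta\equiv T\pmod q$, the reflection $\iota$ sends level $t$ to level $T-t$ or $T-1-t$. As $T\equiv4\pmod5$, it sends marked points to unmarked points. The exceptional chords of $X$ have marked endpoints. Therefore **the exceptional chords are pairwise disjoint.**

A *test* is a pair of phases $(j,j')$ with $j'\ge j+2$, both in $\{1,\dots,7\}$ or both in $\{68,\dots,74\}$. There are $30$ tests. A test *detects* a pair of points if they lie in different blocks of $K_J$ for every single layer $J$ of either phase.

A point is *inner* if its level lies in $[75,T-75]$ and the same is true of its image under $\iota$. All but $O(r)$ points are inner.

**Lemma 5.3.** *If two distinct inner points do not form an exceptional chord, then some test detects this pair or its image under $\iota$.*

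*Proof.* We first describe the pairs of inner points that no test detects. Write such a pair as $\{\pm x,\pm x'\}$, for some choice of signs, where $x,x'$ have residues $t\le t'$ in $[75,T-75]$.

Let $J$ be a single layer, preceded by the set $S$. By the description of the segments, if the pair lies in one block of $K_J$, then one of the following holds:
$$\text{(i) } x'=f_S^{\,t'-t}(x),\qquad\text{(ii) } x'=f_S^{\,t+t'}(-x),\qquad\text{(iii) } -x'=f_S^{\,q-t-t'}(x).$$

The trajectory in (ii) passes through the layers $0,\dots,74$. The trajectory in (iii) passes through the layers $T-75,\dots,T-1$. So each meets every phase. By $(\ast)$, neither relation can hold for two layers $J$ whose phases differ by two or more. Hence (ii) and (iii) together occur in at most four phases.

Among any seven consecutive phases, at least three are free of (ii) and (iii), and two of these three are nonconsecutive. Since no test detects the pair, (i) must hold for some $J$ in phases $1,\dots,7$ and also for some $J$ in phases $68,\dots,74$.

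By $(\ast)$, none of the layers $t,\dots,t'-1$ belongs to phases $8,\dots,67$. So they are all multiples of $5$, and $t'\le t+1$. Relation (i) now leaves two possibilities:

- **(a)** $x'=x$, so the pair is a chord of $Y$.
- **(b)** $5\mid t$ and $t'=t+1$, so both points are marked. Either layer $t$ is in phases $0,\dots,7$ and $x'=x+\alpha$, or it is in phases $68,\dots,74$ and $x'=x+1$.

Now suppose that neither the pair nor its image is detected. They cannot both be of type (a), since $X$ and $Y$ share no chord. They cannot both be of type (b), since $\iota$ sends marked points to unmarked points. So, after applying $\iota$ if necessary, the pair is of type (b) and is a chord of $X$.

This chord joins levels $t$ and $t+1$ and contains $x$ or $-x$, so it is $X(x)$. Thus $x'=x+\alpha\ne x+1$, and the chord is exceptional. ∎

**Lemma 5.4.** *Let $\mathcal A$ be a set of chords of $X$ and $\mathcal B$ a set of chords of $Y$, with no crossing between them. On a circle of length $1$, the endpoints of one of the two sets lie in two arcs of total length at most $\alpha/n$.*

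*Proof.* Put $\phi=\alpha/2n$, so that $\frac16\le\phi<\frac14$. In $\mathbb R/\mathbb Z$, write the chords of $X$ as $\{\phi\pm x\}$ and those of $Y$ as $\{\pm y\}$, with parameters $x,y\in(0,\frac12)$. Two such chords cross whenever
$$|x-y|<\phi<x+y<1-\phi.$$
It suffices to confine the parameters of one family to $[0,s]\cup[\frac12-s',\frac12]$ with $s+s'\le\phi$.

Suppose one family has a parameter $y\in[\phi,\frac12-\phi]$. Then the other avoids $(y-\phi,y+\phi)$, which gives $s+s'=\frac12-2\phi\le\phi$.

Otherwise, let $s_{\mathcal A}$ and $s_{\mathcal B}$ be the largest parameters below $\phi$ in the two families, taken to be $0$ if there is none. The crossing criterion gives $s_{\mathcal A}+s_{\mathcal B}\le\phi$. Measuring from $\frac12$ gives $s'_{\mathcal A}+s'_{\mathcal B}\le\phi$ in the same way. So one family has $s+s'\le\phi$. ∎

## 6. The lower bound

Put $k=2\lfloor10^{-14}n\rfloor$. We prove that, for all sufficiently large $r$,
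$$d(v,w)\ge\binom{n-1}2+\frac{k^2}{\sqrt n}.\tag{3}$$

### 6.1 An intermediate partition

Let $K$ be the span of the chords of phase $0$ and their images under $\iota$. Then $K=\ker\operatorname{pr}_\Omega$, where $\Omega$ consists of all coordinates outside phase $0$ and its mirror interval.

Let $\bar X$ and $\bar Y$ be the subspaces of $V/K$ spanned by the exceptional chords of $X$ and of $Y$ respectively. Since the exceptional chords are disjoint, $\bar X\cap\bar Y=0$, and both spaces have dimension greater than $k$.

Take any path from $v$ to $w$ in $G_n$. Each chain on it projects to a complete flag of $V/K$, once repetitions are deleted. Let $\bar U$ be the $k$-dimensional member of that flag. A move either keeps $\bar U$ or replaces it by a space sharing a hyperplane with it. So $\dim(\bar U\cap\bar X)$ changes by at most one at each step.

Initially $\bar U\subseteq\bar X$, and finally $\bar U\subseteq\bar Y$. Hence some chain $u$ on the path has $\dim(\bar U\cap\bar X)=k/2$, and consequently $\dim(\bar U\cap\bar Y)\le k/2$.

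Let $U$ be a member of $u$ that projects to $\bar U$. It is a noncrossing partition with $\rho_U(\Omega)=k$. The path has length at least $\delta(v,u)+\delta(u,w)$, which we bound using Proposition 4.1.

Define:

- $\mathcal A$, the set of blocks of $U$ that are chords of phases $1,\dots,7$;
- $\mathcal B$, the set of blocks of $U$ that are images of such chords under $\iota$;
- $z=\sum(|C|-1)$, summed over the blocks $C$ of $U$ that are not exceptional chords.

Then
$$|\mathcal A|\le k/2,\qquad|\mathcal B|\le k/2,\qquad|\mathcal A|+|\mathcal B|+z\ge k.\tag{4}$$
These conditions, and the condition $\rho_U(\Omega)=k$, are symmetric under $\iota$. By (2), we may therefore replace $U$ by $\iota U$ in the estimates below, provided we then apply Proposition 4.1 to the mirror intervals.

### 6.2 The case $z\ge k/100$

Let $Z$ be the set of inner points $x$ that have an inner *partner* $x'\ne x$ in the same block of $U$, with $\{x,x'\}$ not exceptional.

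Consider a block of size at least two that is not an exceptional chord. Recall that the exceptional chords are disjoint. If all points of the block are inner, they all belong to $Z$. Otherwise at most two of its inner points lie outside $Z$. Hence $|Z|\ge z-O(r)$.

Apply Lemma 5.3 and the pigeonhole principle to the $30$ tests and their mirror images. After replacing $U$ by $\iota U$ if necessary, we obtain a test $(j,j')$ and a set $Z'\subseteq Z$ with
$$|Z'|\ge|Z|/60\ge k/10^4,$$
such that this test detects each point of $Z'$ paired with one of its partners.

For a single layer $J$ of phase $j$ or $j'$, let $N_J$ be the number of blocks of $K_J$ that meet $Z'$. Each such block is joined by $U$ to another block, so $\rho_U(J)\ge N_J/2$.

For $J$ in phase $j$ and $J'$ in phase $j'$, Lemma 5.2 gives $|Z'|\le600N_JN_{J'}$. Therefore
$$\rho_U(J)+\rho_U(J')\ge\sqrt{N_JN_{J'}}\ge\frac{\sqrt k}{2500}.$$
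Each phase has at least $\lfloor T/75\rfloor\ge\sqrt n/500$ layers. Summing over all single layers of the two phases gives
$$\sum_J\rho_U(J)\ge\frac{\sqrt{kn}}{1.25\cdot10^6}\ge4k .$$
There are at most $T\le\sqrt n$ of these layers, and they lie in $\Omega$. Proposition 4.1 gives
$$\delta(v,u)+\delta(u,w)-\binom{n-1}2\ge\frac{(2k-T)^2}{2T}\ge\frac{k^2}{\sqrt n}.$$

### 6.3 The case $z<k/100$

By (4), both $|\mathcal A|$ and $|\mathcal B|$ are at least $0.49k$. Since $U$ is noncrossing, Lemma 5.4 applies. After replacing $U$ by $\iota U$ if necessary, the endpoints of $\mathcal A$ lie in two arcs of total length at most $34/101+o(1)$.

Let $\Omega'$ be the window formed by phases $1,\dots,7$. The projection $\operatorname{pr}_{\Omega'}$ kills $Y$ and the chords of phase $0$. So
$$\rho_U(\Omega')\le|\mathcal A|+z.\tag{5}$$
Let $a(t)$ be the number of chords of layer $t$ that belong to $\mathcal A$.

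We use as windows the groups $J=(j,\nu)$ with $1\le j\le7$ and $0\le\nu\le M-102$. Fix one, and let $S$ be the set of layers preceding it. Let $t_0$ be a layer of $J$ with $t_0+75M\le T-1$.

The levels $t_0+1,\dots,t_0+75M$ form a *strip* between two numerically successive layers of $J$. This strip consists of exactly $r$ blocks of $K_J$, namely $\Lambda_y\cup-\Lambda_y$ for $y\in\mathbb Z_r$, where
$$\Lambda_y=\{f_S^s(t_0+1+yqg):0\le s<75M\}.$$

For $1\le i\le101$, let $x_i$ be the point of $\Lambda_y$ with residue $t_0+75i$. Its layer belongs to the later group $(j,\nu+i)$. Hence
$$x_i+\alpha=f_S(x_i+qg)\in\Lambda_{y+1}.$$
So the chord $X(x_i)$ joins block $y$ to block $y+1$. These joins are the edges of an $r$-cycle on the blocks of the strip.

Of the $75$ layers $t_0+75i,\dots,t_0+75i+74$, exactly $j$ lie in $S$, one from each earlier phase. Thus
$$\frac{x_{i+1}-x_i}{n}=\frac{75+jqg}{n}=\frac{34j}{101}+O(1/r)\pmod 1 .$$
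The endpoints $-x_1,\dots,-x_{101}$ therefore form a regular $101$-gon, up to errors $O(1/r)$. An arc of length $\theta$ contains at most $101\theta+1$ vertices of a regular $101$-gon. So at most $36$ of the chords $X(x_1),\dots,X(x_{101})$ belong to $\mathcal A$.

It follows that $\mathcal A$ supplies at least $\frac1{36}\sum_{i=1}^{101}a(t_0+75i)$ distinct edges of the $r$-cycle. Their rank is at least this number minus one. Different strips of $J$ involve disjoint sets of blocks, so
$$\rho_U(J)\ge\sum_{t_0}\Big(\frac1{36}\sum_{i=1}^{101}a(t_0+75i)-1\Big).$$

Now sum over all our windows. The number of strips is at most $T$. A layer $t$ of group $(j,\mu)$, with $1\le j\le 7$, is counted $101$ times whenever $101\le\mu\le M-102$ and $t\le T-1-75M$. The remaining layers of phases $1,\dots,7$ have at most
$$7\cdot202\cdot\frac{Tr}{75M}+O(r)\le\frac{10n}M+o(n)\le\frac k{100}$$
chords. Since $101/36>2.8$, we obtain
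$$\sum_J\rho_U(J)\ge2.8\Big(|\mathcal A|-\frac k{100}\Big)-T .$$

The number $h$ of windows is at most the constant $7M$. Using (5),
$$\sum_J\rho_U(J)-2\rho_U(\Omega')-h\ \ge\ 0.8|\mathcal A|-0.048k-T-7M\ \ge\ k/4 .$$
Proposition 4.1 gives an excess of at least $k^2/(224M)$. For large $n$ this exceeds $k^2/\sqrt n$, which completes the proof of (3).

### 6.4 All large $n$

Let $N$ be large. By the prime number theorem for arithmetic progressions, there is a prime $r\equiv-3\pmod{101}$ in $[2\sqrt N,3\sqrt N]$. The corresponding $n=qr$ lies in $[N/3,N]$. By Lemma 2.2 and (3),
$$\operatorname{diam}G_N-\binom{N-1}2\ \ge\ 10^{-28}n^{3/2}\ \ge\ 10^{-29}N^{3/2}.$$
This completes the proof of Theorem 1. ∎

## 7. Types $B$ and $D$

We use signed permutations. Let $\varepsilon_i$ change the sign of coordinate $i$, and let $\bar c=(1,2,\dots,n)$. Take the Coxeter element $c=\varepsilon_1\bar c$ in $B_n$, and the Coxeter element $c\,\varepsilon_{n+1}$ in $D_{n+1}$. A bar denotes the underlying unsigned permutation.

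A vertex of $H(B_n)$ needs at least $n-1$ signed transpositions and an odd number of letters $\varepsilon_i$. So it has exactly one letter $\varepsilon_i$, which we call the *special letter*, of *index* $i$. Deleting it and forgetting signs gives a vertex of $G_n$, the *underlying word*.

A vertex is determined by its underlying word together with the position and index of its special letter. Indeed, two such vertices differ only in the signs on the edges of a tree. They are therefore conjugate under a diagonal sign matrix. That matrix commutes with $c$, so it is $\pm1$.

There are two kinds of moves. Moves not involving the special letter act as the moves of $G_n$, and every move of $G_n$ lifts when the special letter is first. A *special move* carries $\varepsilon_i$ past a neighbour $t$. It preserves the underlying word, and the new index is $i$ or $\bar t(i)$, as we choose.

### Proof of Theorem 2

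Since $\binom{n-1}2$, $\binom n2$ and $\binom{n+1}2$ differ by $O(n)$, it suffices to transfer the bounds of Theorem 1 with linear errors.

**Upper bound for $B_n$.** Given two vertices, move their special letters to the front. Then lift the paths of §3, so that both underlying words become $e^R$ or both become $e^L$. It remains to match the indices.

In either of these words, the letter frozen when $x_k$ is eliminated joins $x_k$ to $\Sigma_{k-1}$. So the positions of the letters are monotone along the tree path from any point to $x_1$. One round trip of the special letter through the word therefore changes its index to $x_1$. A second round trip changes it to any desired index.

In total we use at most $\binom{n-1}2+32n^{3/2}$ ordinary moves and at most $6n$ special moves.

**Upper bound for $D_{n+1}$.** Put $o=n+1$. Carry the leftmost letter involving $o$ to the right, as in §3, until it meets a letter with the same underlying transposition $(i,o)$. This must happen. Otherwise only the last letter would involve $o$, whereas the underlying permutation of the product fixes $o$.

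The two letters are distinct because the word is reduced. They commute and have product $\varepsilon_i\varepsilon_o$. The underlying transpositions of the other $n-1$ letters multiply to $\bar c$. So they form a spanning tree of $[n]$ and do not involve $o$.

Thus at most $n$ moves produce a word of type $B_n$ in which the special letter is replaced by a commuting pair. Each special move is simulated by two moves, and one last move corrects the order within the pair. The bound for $B_n$ now applies, with an extra $O(n)$ moves.

**Lower bounds.** It suffices to map each graph onto $G_n$ without increasing distances. In type $B_n$, take the underlying word.

For $D_{n+1}$, write each permutation $\pi$ of $[n+1]$ uniquely as $\pi'\cdot(o,b)$, where $\pi'$ fixes $o$ and $(o,o)$ means the identity. For a transposition $t$,
$$(\pi t)'=\begin{cases}\pi't&\text{if } t(o)=o,\\ \pi'&\text{if } t=(o,a)\text{ and } b\in\{o,a\},\\ \pi'\cdot(a,b)&\text{if } t=(o,a)\text{ and } b\notin\{o,a\}.\end{cases}$$
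Apply $\pi\mapsto\pi'$ to the unsigned partial products of a word. This gives a walk of $n+1$ steps from the identity to $\bar c$, each step being trivial or a transposition.

The first letter involving $o$ gives a trivial step. By length and parity, exactly $n-1$ steps are nontrivial. So the walk traces a maximal chain of $NC(n)$. A move changes one partial product, and hence at most one member of this chain.

Both maps are onto: prefix a word of type $A$ by $\varepsilon_1$, or by the pair with product $\varepsilon_1\varepsilon_o$. ∎

### Proof of Theorem 3

**Upper bound.** We show by induction that every vertex is within distance $\binom n2+1$ of
$$e_{(n)}=(\varepsilon_1,(1,2),\dots,(n-1,n)).$$
The case $n=1$ is trivial.

*Suppose the first letter is not $\varepsilon_n$.* We claim that at most $n-1$ moves produce a word in which only the last letter involves $n$.

If the leftmost letter involving $n$ is a signed transposition, carry it to the right as in §3. When it meets $\varepsilon_n$, use the move that changes the index.

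Otherwise the leftmost such letter is $\varepsilon_n$, at a position $p\ge2$. Move it to the right until it has passed the next letter involving $n$, changing its index in that last move. Then carry that other letter to the right end. This takes $n-p+1\le n-1$ moves, and the claim follows.

The last letter must now be $(n-1,n)$, and the others form a vertex of $H(B_{n-1})$. By induction, the total number of moves is at most $(n-1)+\binom{n-1}2+1=\binom n2+1$.

*Suppose the first letter is $\varepsilon_n$.* Eliminate $n$ to the left among the remaining letters, using at most $n-2$ moves. The second letter $t$ then has $\bar t=(1,n)$. Apply the two moves
$$(\varepsilon_n,t)\to(t,\varepsilon_1)\to(\varepsilon_1,\varepsilon_1t\varepsilon_1).\tag{6}$$
Now eliminate $n,n-1,\dots,2$ to the right among the last $n-1$ letters. We reach $e_{(n)}$ after at most $(n-2)+2+\binom{n-1}2=\binom n2+1$ moves in all.

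**Lower bound.** Attach to each vertex the flag of $\mathbb R^n$ spanned by the roots of its prefixes. A move at positions $i,i+1$ changes only the $i$-th member of this flag. It acts on the position of the special letter by the transposition $(i,i+1)$.

Let $v$ have its special letter at position $p$. By (F2), an opposite vertex has distance at least $\binom n2$ from $v$, with equality only if its special letter is at position $n+1-p$. It therefore suffices to find one opposite vertex with the special letter first and another with the special letter last.

Each of $\varepsilon_ic$ and $c\varepsilon_i$ is conjugate to $\bar c$ by a diagonal sign matrix. Its moved space is a hyperplane whose normal vector has entries $\pm1$. By Lemma 2.1, it has a factorization into $n-1$ reflections whose flag is opposite to any prescribed flag of that hyperplane.

For the first vertex, choose $i$ with $e_i\notin v_{n-1}$. Project $v_1,\dots,v_{n-1}$ along $e_i$ to the moved space of $\varepsilon_ic$. Take a factorization of $\varepsilon_ic$ opposite to the projected flag, and prefix $\varepsilon_i$. The result is opposite to $v$.

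For the second vertex, note that the moved space $H_i$ of $c\varepsilon_i$ has normal vector $e_1+\dots+e_i-e_{i+1}-\dots-e_n$. These $n$ vectors span $\mathbb R^n$, so some $H_i$ does not contain $v_1$. Take a factorization of $c\varepsilon_i$ opposite to the flag $(v_{j+1}\cap H_i)_j$, and append $\varepsilon_i$. This is also opposite to $v$. ∎

**Remark.** In the larger graph of [HS], the two moves in (6) are a single step. Its radius in type $B_n$ is therefore at most $\binom n2$, and the existence of opposite vertices gives equality. The maps onto $G_n$ in the proof of Theorem 2 do not increase distances in that graph either, so Theorem 2 holds for it as well.
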